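\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hl}{H^{\rm loc}}
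\newcommand{\crk}{{\rm crk}}
\newcommand{\ini}{{\rm in}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The corank is an outer bi-H\"older invariant]
{The corank of a complex hypersurface is an outer bi-H\"older invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes, Jelonek and Sampaio proved that ambient bi-Lipschitz homeomorphisms preserve the corank of a complex hypersurface singularity. We show that the homeomorphism need be neither ambient nor Lipschitz. The corank, and hence multiplicity two, is preserved by every quasisymmetric homeomorphism between the zero sets. It is also preserved by every $\alpha$-H\"older homeomorphism between the zero sets with $\beta$-H\"older inverse, provided $\alpha\beta>m/(m+1)$, where $m$ bounds the multiplicities. In terms of the order of contact of the hypersurfaces with their tangent cones, we obtain a bound on $\alpha\beta$ that is optimal in every dimension.
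\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a reduced holomorphic germ $f\colon(\C^n,0)\to(\C,0)$, $n\ge2$, with zero set $V(f)$. We write $\ini(f)$ for its lowest homogeneous part. The degree of $\ini(f)$ is the multiplicity $m(V(f),0)$, and its zero set is the tangent cone $C(V(f),0)$. If $f$ is singular at $0$, its {\bf corank} $\crk(f)$ is the dimension of the kernel of its Hessian at $0$. Thus $\crk(f)<n$ exactly when the multiplicity is two.

Arnold \cite[Problem 1975-14]{Arnold} asked if the embedded topology of $V(f)$ determines the corank. Fernandes, Jelonek and Sampaio \cite{FJS} proved this for $n=3$. Their main theorem says that, for every $n$, the corank is preserved by bi-Lipschitz homeomorphisms of $(\C^n,0)$. Sampaio \cite{S26} then showed that the embedded topology determines the parity of the corank. On the other hand, the preprint \cite{OpenAI} gives ambient homeomorphic hypersurfaces of multiplicities two and three, so some metric hypothesis is needed. This leads to two questions.

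\begin{problem}[Outer metric corank problem]\label{prob:outer}
Is the corank preserved by a bi-Lipschitz homeomorphism $(V(f),0)\to(V(g),0)$ that is not assumed to extend to $\C^n$?
\end{problem}

\begin{problem}[H\"older corank problem]\label{prob:holder}
How far can the Lipschitz condition be relaxed?
\end{problem}

All distances here are Euclidean. A positive answer to Problem \ref{prob:outer} was known in special cases, for example when both germs have multiplicity two \cite[Section 3]{FJS} or both are of Brieskorn--Pham type \cite{FMS}. To exclude a second germ of multiplicity at least three, the proof in \cite{FJS} uses the invariance of the monodromy, and this requires an ambient map.

We answer both problems. Let $\varphi\colon(X,0)\to(Y,0)$ be a homeomorphism of germs. For $\alpha,\beta\in(0,1]$, we call it {\bf $(\alpha,\beta)$-H\"older} if $\varphi$ is $\alpha$-H\"older and $\varphi^{-1}$ is $\beta$-H\"older. It is {\bf quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
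$$
\frac{|\varphi(x)-\varphi(x')|}{|\varphi(x)-\varphi(x'')|}\le\eta\left(\frac{|x-x'|}{|x-x''|}\right)
$$
for all distinct $x,x',x''$. In that case $\varphi^{-1}$ is quasisymmetric too.

\begin{definition}
A hypersurface germ $(Y,0)$ is {\bf $\lambda$-conical} if, at every point $p\in Y$ near $0$, the cone $T_p=p+C(Y,p)$ satisfies
$$
\dist(y,T_p)=O(|y-p|^\lambda)\ \ (y\in Y),\qquad \dist(v,Y)=O(|v-p|^\lambda)\ \ (v\in T_p)
$$
near $p$. The constants may depend on $p$.
\end{definition}

A hypersurface of multiplicity at most $m$ is always $(1+1/m)$-conical (Lemma \ref{lem:conical}). Our main result is the following.

\begin{customthm}{\ref*{thm:main}}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, singular at $0$, whose zero sets are $\lambda$-conical, where $1<\lambda\le3/2$. Let $\varphi\colon(V(f),0)\to(V(g),0)$ be a homeomorphism which is either quasisymmetric or $(\alpha,\beta)$-H\"older with $\alpha\beta>1/\lambda$. Then $\crk(f)=\crk(g)$.
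\end{customthm}

The singularities need not be isolated. In particular, for arbitrary hypersurfaces, the corank and multiplicity two are preserved by outer bi-Lipschitz maps, by ambient quasiconformal maps, and by $(\alpha,\beta)$-H\"older maps with $\alpha\beta>m/(m+1)$ (Corollary \ref{cor:main}). The bound in the theorem is optimal: for every $n\ge2$ and every rational $\lambda\in(1,3/2]$, the conclusion fails when $\alpha\beta=1/\lambda$ (Proposition \ref{prop:sharp}).

H\"older equivalence has been studied for curves in \cite{FSS,BR}. Sampaio \cite{S24} showed that a complex germ is smooth if it is bi-$\alpha$-H\"older homeomorphic to a ball for all $\alpha<1$. Huynh, Nguyen, Nguyen and Vu \cite{HNNV} showed that one exponent close to $1$ suffices, by comparing the links of the tangent cones up to homotopy. Proposition \ref{prop:maps} and Lemma \ref{lem:smooth} below are quantitative forms of these ideas.

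The difficulty is that H\"older maps cannot be rescaled to a homeomorphism of tangent cones, as bi-Lipschitz maps can \cite{S16}. We only find that the tangent cone of $V(g)$ is a homotopy retract of a quadric cone, with errors of size $o(|y|)$. For a quadric of odd rank, an argument going back to Prill \cite{Prill} is then enough. For even rank, we use the retraction to split a summand with trivial monodromy off the sheaf of vanishing cycles of $\ini(g)$, and we apply Prill's argument to this summand. The last step uses the connectedness of Dynkin diagrams, in the spirit of L\^e and Massey \cite{LM}.

\section{Algebraic cones}

Throughout, $d=n-1$, and a \emph{cone} is the zero set in $\C^n$ of a non-constant homogeneous polynomial.

\begin{lemma}\label{lem:conical}
A hypersurface germ $Y=V(g)$ of multiplicity at most $m$ is $(1+1/m)$-conical.
\end{lemma}

\begin{proof}
Nearby points have multiplicity $e\le m$, so it suffices to treat $p=0$. In generic linear coordinates $(y',y_n)$, the germ $Y$ is given by a Weierstrass polynomial $y_n^e+\sum_j a_j(y')y_n^{e-j}$ with ${\rm ord}\,a_j\ge j$. Replacing each $a_j$ by its part of degree $j$ gives the tangent cone. In the variable $y_n/|y'|$, these become two monic polynomials with bounded coefficients that differ by $O(|y'|)$. Hence each root of one is within $O(|y'|^{1/e})$ of a root of the other.
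\end{proof}

For a cone $T$ with link $L$, put $\Hl_j(T)=H_j(T,T\setminus\{0\};\Z)=\tilde H_{j-1}(L;\Z)$. The group $\Hl_{2d}(T)$ is free on the irreducible components of $T$. The alternating sum of the ranks of these groups is $1$, because $L$ is a circle bundle over $\mathbb P(T)$.

For $1\le r\le n$ we always write
$$
s=n-r,\qquad q(u)=u_1^2+\dots+u_r^2,\qquad S_r=\{(u,z)\in\C^r\times\C^s:q(u)=0\}.
$$
The set $S_1$ is a hyperplane. For $r\ge2$, the link of $S_r$ is the $2s$-fold suspension of the Stiefel manifold $V_2(\R^r)$. Writing $A\langle j\rangle$ for a group $A$ placed in degree $j$, we get
\begin{equation}\label{eq:quadric}
\Hl_*(S_r)=\begin{cases}
\Z\langle2d\rangle\oplus\Z/2\langle2n-r-1\rangle,& r\ge3\text{ odd},\\
\Z\langle2d\rangle\oplus\Z\langle2n-r\rangle\oplus\Z\langle2n-r-1\rangle,& r\text{ even}.
\end{cases}
\end{equation}
In particular, $\Hl_*(S_r)$ determines $r$. If $r$ is even and $G(u)$ is homogeneous of degree $m\ge2$ with an isolated critical point in $\C^r$, then by \cite{MO} the cone $V(G)\subset\C^r\times\C^s$ satisfies
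\begin{equation}\label{eq:betti}
{\rm rank}\,\Hl_{2n-r-1}(V(G))=\frac{(m-1)^r+m-1}{m}.
\end{equation}
This equals $1$ only for $m=2$.

The next lemma is a variant of Prill's theorem \cite{Prill}; see also \cite{S24}.

\begin{lemma}\label{lem:prill}
Let $T$ be a cone such that $\Hl_*(T)$ is a direct summand of $\Hl_*(S_r)$. Then $T$ is a hyperplane or $\Hl_*(T)\cong\Hl_*(S_r)$. Moreover, $\deg T=1$ if $r=1$, and $\deg T\le2$ if $r$ is odd.
\end{lemma}

\begin{proof}
Suppose that $\Hl_{2d}(T)=\Z$ and that the other groups are finite. Then $V=\mathbb P(T)$ is irreducible. Let $\ell$ be the hyperplane class. By the Gysin sequence, for $0\le j\le d-2$ the cokernel of $\ell\colon H^{2j}(V)\to H^{2j+2}(V)$ embeds in $H^{2j+2}(L)\cong\Hl_{2j+2}(T)$. The composite $\ell^{d-1}\colon H^0(V)\to H^{2d-2}(V)=\Z$ has cokernel of order $\deg T$. Hence
$$
\deg T\le\prod_{j<2d}|\Hl_j(T)|.
$$
With \eqref{eq:quadric}, this settles the case of odd $r$. For even $r$, the Euler characteristic shows that $\Hl_*(T)$ is either $\Z\langle2d\rangle$ or all of $\Hl_*(S_r)$. In the first case $\deg T=1$.
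\end{proof}

By a theorem of Gabrielov and Lazzeri, the Dynkin diagram of a distinguished basis of an isolated hypersurface singularity is connected (see \cite[Part I]{AGV}). The vanishing cycle of a node of a small deformation belongs to such a basis. This gives the following.

\begin{lemma}\label{lem:dynkin}
Consider an isolated hypersurface singularity. If the vanishing cycle of a node of a small deformation is orthogonal to the whole Milnor lattice, then the Milnor number is $1$. In particular, this holds if the intersection form vanishes.
\end{lemma}

We now fix some sheaf notation; see \cite{KS,Dimca}. Let $k$ be a field. For a space $Z$, let $\D_Z$ be its dualizing complex shifted by $[-2d]$, so that $H^j(W;\D_Z)=H^{BM}_{2d-j}(W;k)$ for open $W\subset Z$. If $Z$ is a hypersurface, its fundamental class defines a morphism $\theta_Z\colon k_Z\to\D_Z$. Put
$$
\cQ_Z={\rm cone}(\theta_Z)[d].
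$$
The Verdier dual of $\cQ_Z$ is $\cQ_Z[-1]$.

Let $G$ be a reduced homogeneous polynomial and $T=V(G)$. Let $\cP$ and $\cV$ be its perverse sheaves of nearby and vanishing cycles with coefficients in $k$. Thus $\cV$ is supported on $\Sing T$, and $H^j(\cV)_y=\tilde H^{j+d}(F_y;k)$, where $F_y$ is the Milnor fibre at $y$. There are exact sequences of perverse sheaves
$$
0\to k_T[d]\to\cP\xrightarrow{\rm can}\cV\to0,\qquad 0\to\cV\xrightarrow{\rm var}\cP\to\D_T[d]\to0 .
$$
Up to sign, $N={\rm can}\circ{\rm var}$ is the monodromy minus the identity. The composite $k_T[d]\to\cP\to\D_T[d]$ is $\pm\theta_T[d]$, as one checks on the smooth locus. The two-term complexes given by $\theta_T[d]$ and by $N$ are both quasi-isomorphic to $k_T[d]\oplus\cV\to\cP$. So we have (compare \cite{Massey24}) an isomorphism $\ker N\cong\ker(\theta_T[d])$ and a distinguished triangle
\begin{equation}\label{eq:triangle}
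\cV\xrightarrow{N}\cV\xrightarrow{\iota}\cQ_T\xrightarrow{\partial}\cV[1].
\end{equation}
All these complexes are conic. Their hypercohomology on $T$ is therefore their stalk at $0$, and their compactly supported hypercohomology is their costalk at $0$.

We will recognize quadrics of even rank by the following criterion.

\begin{proposition}\label{prop:criterion}
Let $G$ be a reduced homogeneous polynomial of degree $m\ge2$, let $T=V(G)$ and $\Sigma=\Sing T$, and let $r$ be even. Assume that:
\begin{enumerate}
\item[(a)] $\Hl_*(T)\cong\Hl_*(S_r)$;
\item[(b)] $\dim\Sigma\le s$ and, if $s>0$, the Hessian of $G$ has rank $r$ at a general point of each $s$-dimensional component of $\Sigma$;
\item[(c)] for every prime $p$ and $k=\mathbb F_p$, there is a morphism $\sigma\colon\cQ_T\to\cQ_T[-1]$ which is non-zero on $H^{-s}(\cQ_T)_0$.
\end{enumerate}
Then $m=2$.
\end{proposition}

\begin{proof}
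If $s=0$, this follows from \eqref{eq:betti}. Assume $s\ge1$, and let $F=G^{-1}(1)$. Near a general point $y$ as in (b), $G$ equals $q(u)$ in suitable holomorphic coordinates. So $F_y$ is homotopy equivalent to $\mathbb S^{r-1}$, and its monodromy is trivial because $r$ is even. Let $\delta_y\in H_{r-1}(F_y;\Z)$ be a generator.

\begin{claim}\label{claim:1}
For any field $k$, the map $N$ is invertible on $H^j(T;\cV)$ for $j\ne-s$ and on $H^j_c(T;\cV)$ for $j\ne s$. The space $H^{-s}(T;\cV)=H^{r-1}(F;k)$ has dimension one, and $N$ vanishes on it.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:1}]
By (a) and \eqref{eq:quadric}, $H^j(T;\cQ_T)$ is $k$ for $j=-s-1,-s$ and is zero otherwise. By duality, $H^j_c(T;\cQ_T)=0$ unless $j=s-1,s$. If $N$ is not invertible in degree $j$, then \eqref{eq:triangle} gives cohomology of $\cQ_T$ in both degrees $j-1$ and $j$. This proves the first assertion.

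Since $\cV$ is perverse and $\dim\Sigma\le s$, the space $H^{-s}(T;\cV)$ embeds in the sum of the stalks at general points of the $s$-dimensional components of $\Sigma$. So $N$ vanishes on it, and \eqref{eq:triangle} shows that its dimension is one.
\end{proof}

The fibre $F$ is $(r-2)$-connected \cite{KM}, so $H^{r-1}(F;\Z)$ is torsion free. By Claim \ref{claim:1} with $k=\Q$, this group is $\Z\xi$ for a monodromy invariant class $\xi$. Now fix $k=\mathbb F_p$. The reduction of $\xi$, still denoted by $\xi$, spans $H^{-s}(T;\cV)$.

\begin{claim}\label{claim:2}
There is a direct summand $\cA$ of $\cV$ such that $\cA\subset\ker N$, $H^*(T;\cA)=k\xi$, and $H^j_c(T;\cA)=0$ for $j\ne s$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:2}]
Consider the endomorphism $e=\partial[-1]\circ\sigma\circ\iota$ of $\cV$. It satisfies $N\circ e=0$. In degree $-s$ it induces
$$
H^{-s}(T;\cV)\to H^{-s}(T;\cQ_T)\to H^{-s-1}(T;\cQ_T)\to H^{-s}(T;\cV).
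$$
By Claim \ref{claim:1} and (c), these three maps are isomorphisms. Perverse sheaves have finite length. So, by Fitting's lemma, the image $\cA$ of a high power of $e$ is a direct summand of $\cV$. It lies in $\ker N$, and $\xi\in H^{-s}(T;\cA)$. The spaces $H^j(T;\cA)$ and $H^j_c(T;\cA)$ inject into the kernels of $N$ on $H^j(T;\cV)$ and $H^j_c(T;\cV)$. Claim \ref{claim:1} gives the rest.
\end{proof}

Let $P\subset\C^n$ be a general linear subspace of dimension $r$, and let $P_1$ be a general translate of $P$. Then $G|_P$ has an isolated critical point. The set $\Gamma=P_1\cap\Sigma$ consists of finitely many general points of the $s$-dimensional components of $\Sigma$. These are the only singular points of $T\cap P_1$, and they are nodes with vanishing cycles $\delta_y$.

\begin{claim}\label{claim:3}
$\sum_{y\in\Gamma}\xi(\delta_y)^2\not\equiv0 \pmod p$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:3}]
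Let $T^*=T\setminus\{0\}$ and let $\varpi\colon T^*\to V=\mathbb P(T)$ be the projection. For a smooth map with connected fibres, a perverse subsheaf of a pull-back is itself a pull-back \cite[4.2.6]{BBD}. Since $\cA\subset\ker N$ embeds in $k_T[d]$, we have $\cA|_{T^*}=\varpi^{-1}\cB$ for a complex $\cB$ supported on $\mathbb P(\Sigma)$.

By Claim \ref{claim:2}, $H^j(T^*;\cA)=0$ for $j\ne-s,s-1$, and $\xi|_{T^*}\ne0$. As $\cB$ has no cohomology sheaves below degree $-s$, the class $\xi|_{T^*}$ comes from a non-zero class $\bar\xi\in H^{-s}(V;\cB)$. The Gysin sequence
$$
H^{j+1}(T^*;\cA)\to H^j(V;\cB)\xrightarrow{\ \ell\ }H^{j+2}(V;\cB)
$$
shows that multiplication by $\ell$ is injective for $-s\le j\le s-3$. Hence $\ell^{s-1}\bar\xi\ne0$.

For $y\in\Gamma$, the complex orientation of $\Sigma$ identifies $H^{-s}(\cA)_y$ with $H^s_{\{y\}}(T;\cA)$. Let $\kappa_y$ be the class corresponding to $\xi_y$, and put $\kappa=\sum_{y\in\Gamma}\kappa_y\in H^s_c(T^*;\cA)$. The projective subspace spanned by $P_1$ has codimension $s-1$ and meets $\mathbb P(\Sigma)$ transversally, exactly in $\varpi(\Gamma)$. Representing $\ell^{s-1}$ by its Thom class, we see that integration along the fibres of $\varpi$ sends $\kappa$ to $\ell^{s-1}\bar\xi$. So $\kappa\ne0$. Since $H^{s-1}(\cA)_0=0$, the class $\kappa$ remains non-zero in $H^s_c(T;\cA)\subset H^s_c(T;\cV)$.

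Vanishing cycles commute naturally with Verdier duality \cite{Massey16}. Thus $\cV$ is self-dual, and $H^s_c(T;\cV)$ is dual to $H^{-s}(T;\cV)=k\xi$. It follows that
$$
0\ne\langle\kappa,\xi\rangle=\sum_{y\in\Gamma}\langle\kappa_y,\xi_y\rangle .
$$
The duality is defined locally in terms of the function $G$, and near each $y\in\Gamma$ this function is holomorphically equivalent to the same model $q(u)$. Hence $\langle\kappa_y,\xi_y\rangle=\epsilon\,\xi(\delta_y)^2$ for a constant $\epsilon\in k$ independent of $y$. The claim follows.
\end{proof}

Claim \ref{claim:3} holds for all primes, so $\sum_{y\in\Gamma}\xi(\delta_y)^2=1$ in $\Z$. Thus $\xi(\delta_{y_0})=\pm1$ for one point $y_0\in\Gamma$, and $\xi(\delta_y)=0$ for all the others.

After rescaling, $G|_{P_1}$ is a small deformation of $G|_P$. Let $M$ be the Milnor lattice of $G|_P$. By the Picard--Lefschetz formula, the monodromy of $G|_{P_1}$ along a small loop around the value $0$ is
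$$
x\mapsto x\pm\sum_{y\in\Gamma}(x\cdot\delta_y)\delta_y,\qquad x\in M .
$$
It preserves the restriction of $\xi$. Hence $x\cdot\delta_{y_0}=0$ for all $x\in M$. By Lemma \ref{lem:dynkin}, $(m-1)^r={\rm rank}\,M=1$, so $m=2$.
\end{proof}

\section{Comparison of the tangent cones}\label{sec:comparison}

In this section, $X=V(f)$ and $Y=V(g)$ are $\lambda$-conical, where $f,g$ are reduced and $1<\lambda\le3/2$. The homeomorphism $\varphi\colon(X,0)\to(Y,0)$ is quasisymmetric or $(\alpha,\beta)$-H\"older with $\alpha\beta\lambda>1$, and $\psi=\varphi^{-1}$. These hypotheses are symmetric in $X$ and $Y$, and they also hold at all nearby pairs of points $x,\varphi(x)$. We assume in addition that $m(X,0)\le2$, and we put
$$
G=\ini(g),\qquad m=\deg G,\qquad T=V(G),\qquad S=C(X,0).
$$

We first define a retraction $c\colon\C^n\to S$. If $X$ is smooth, we choose coordinates in which $X=S$ is a hyperplane, and we let $c$ be the orthogonal projection. Otherwise, by the Splitting Lemma \cite{GP}, we may assume that
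$$
f(u,z)=q(u)+h(z),\qquad {\rm ord}\,h\ge3,
$$
where $h=0$ is allowed. Then $S=S_r$. Put $K=\{0\}\times\C^s$. We have $\Sing X\subset K$, and $\dim\Sing X=s$ only if $h=0$.

Write $u\ne0$ as $e^{i\vartheta}(a+ib)$ with $a,b\in\R^r$ and $e^{-2i\vartheta}q(u)\ge0$. Then $a\cdot b=0$ and $|a|^2-|b|^2=|q(u)|$. Set
$$
c(u,z)=\Big(e^{i\vartheta}\Big(\frac{|b|}{|a|}\,a+ib\Big),z\Big),\qquad c(0,z)=(0,z).
$$
This does not depend on the choice of $\vartheta$. The point $x=(u,z)$ is moved by $|a|-|b|\le\min\{|q(u)|^{1/2},|q(u)|/|u|\}$. So $c$ is a continuous retraction onto $S$, and
\begin{equation}\label{eq:c}
|c(x)-x|\le3\dist(x,S)\ \text{ on }\C^n,\qquad |c(x)-x|=O(|x|^{3/2})\ \text{ on }X .
\end{equation}
The restriction $c\colon X\to S$ is proper and onto, and it is a homeomorphism over $S\setminus K$. Its fibre over $(0,z)\in K$ is given by $b=0$. This fibre is an $(r-1)$-sphere if $h(z)\ne0$, and a point if $h(z)=0$.

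For two map germs $A,B$ with values in $(\C^n,0)$, write $A\sim B$ if $|A-B|=o(|B|)$ at the origin.

\begin{proposition}\label{prop:maps}
There are continuous germs $\rho\colon Y\to T$, $\Psi\colon T\to S$ and $\Phi\colon S\to T$, each vanishing exactly at the origin, such that:
\begin{enumerate}
\item[(i)] $\rho\sim\id$ on $Y$, and $\Phi\circ c\sim\varphi$ on $X$;
\item[(ii)] there is a homotopy $H_t\colon T\to T$ from $\Phi\circ\Psi$ to $\id$ with $H_t\sim\id$ uniformly in $t$;
\item[(iii)] there is a homotopy $H'_t\colon Y\to S$ from $c\circ\psi$ to $\Psi\circ\rho$ with $\Phi\circ H'_t\sim\id$ uniformly in $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in X$, put $\tau(x)=|\varphi(x)|^{\beta\lambda}$ in the H\"older case. In the quasisymmetric case, take one function $\eta$ for both $\varphi$ and $\psi$, and put
$$
\tau(x)=|x|\max\big\{|x|^{1/2},\ \eta\big(|\varphi(x)|^{(\lambda-1)/2}\big)\big\}.
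$$
In both cases, as $x\to0$, the following hold for $x'\in X$ and $y'\in Y$:
\begin{gather}
|x|^{3/2}=O(\tau(x)),\label{eq:t1}\\
|y'-\varphi(x)|=O(|\varphi(x)|^\lambda)\ \Longrightarrow\ |\psi(y')-x|=O(\tau(x)),\label{eq:t2}\\
|x'-x|=O(\tau(x))\ \Longrightarrow\ |\varphi(x')-\varphi(x)|=o(|\varphi(x)|).\label{eq:t3}
\end{gather}
In the H\"older case, \eqref{eq:t1} follows from $|x|=O(|\varphi(x)|^\beta)$ and $\lambda\le3/2$, \eqref{eq:t2} is immediate, and \eqref{eq:t3} follows from $\alpha\beta\lambda>1$. In the quasisymmetric case, use the definition with the origin as the third point, together with $\tau(x)=o(|x|)$.

By the usual partition of unity construction, extend $\varphi$ to a continuous map $\tilde\varphi$ near $0\in\C^n$ such that $\tilde\varphi(x')$ is a convex combination of values of $\varphi$ at points within $O(\dist(x',X))$ of $x'$. Extend $\psi$ to $\tilde\psi$ in the same way. Then \eqref{eq:t2} and \eqref{eq:t3} hold for $\tilde\psi$ and $\tilde\varphi$, with arbitrary $x',y'\in\C^n$. By \eqref{eq:c} and \eqref{eq:t1}, \eqref{eq:t2} also holds for $c\circ\tilde\psi$.

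Triangulate the unit sphere so that the semialgebraic function $\dist(\cdot,T)$ is linear on each simplex \cite[Section 4]{Coste}. A small sublevel set of this function retracts linearly onto its zero set. Extending homogeneously, we get a strong deformation retraction $R_t$ of a conical neighbourhood $\{\dist(y,T)\le\delta|y|\}$ onto $T$, with $R_0=\id$. It preserves $|y|$ and does not increase $\dist(y,T)$. By uniform continuity, $R_t(y)=y+o(|y|)$ whenever $\dist(y,T)=o(|y|)$. Define
$$
\rho=R_1|_Y,\qquad\Psi=c\circ\tilde\psi|_T,\qquad\Phi=R_1\circ\tilde\varphi|_S .
$$
Every point of $S$ is $c(x)$ for some $x\in X$, and $\tilde\varphi(c(x))=\varphi(x)+o(|\varphi(x)|)$ by \eqref{eq:c}, \eqref{eq:t1} and \eqref{eq:t3}. Hence $\Phi$ is defined, it satisfies \eqref{eq:t3} for $x'\in S$, and (i) holds.

Let $y'$ satisfy $\dist(y',T)=O(|y'|^\lambda)$. Since $Y$ is $\lambda$-conical, there is $x\in X$ with $|y'-\varphi(x)|=O(|\varphi(x)|^\lambda)$. Applying \eqref{eq:t2} to $c\circ\tilde\psi$ and then \eqref{eq:t3} to $\Phi$, we get
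$$
\Phi(c(\tilde\psi(y')))=y'+o(|y'|).
$$
For $y'=R_t(y)$ with $y\in Y$, this gives (iii) with $H'_t=c\circ\tilde\psi\circ R_t$. For $y'\in T$ it gives $\Phi\circ\Psi\sim\id$, and so (ii) holds with $H_t(v)=R_1((1-t)\Phi(\Psi(v))+tv)$. These estimates also show that the three maps vanish only at the origin.
\end{proof}

\begin{lemma}\label{lem:smooth}
The group $\Hl_*(T)$ is a direct summand of $\Hl_*(S)$. If $X$ is smooth or $r=1$, then $T$ is a hyperplane and $m=m(X,0)$. In all cases, $\varphi(\Sing X)=\Sing Y$.
\end{lemma}

\begin{proof}
By (ii), $\Phi_*\Psi_*=\id$ on $\Hl_*(T)$, which gives the first assertion. If $S$ is a hyperplane, then so is $T$ by Lemma \ref{lem:prill}, and $\Psi$ has local degree $\pm1$. The map $\psi$ sends each irreducible component $Y_j$ of $Y$ onto a component $X_j$ of $X$ \cite[Lemma A.8]{GL}. On $Y_j$ we have $\rho\sim{\rm pr}_T$, where ${\rm pr}_T$ is the orthogonal projection onto $T$. So $\rho|_{Y_j}$ has local degree $m(Y_j,0)$. Likewise $c|_{X_j}$ has local degree $m(X_j,0)$. By (iii) these numbers agree, and summing over $j$ gives $m=m(X,0)$.

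The last assertion follows by applying the smooth case to $\varphi$ at the smooth points of $X$, and to $\psi$ at the smooth points of $Y$.
\end{proof}

For the rest of the section, $X$ is singular and $r\ge2$. In particular $m\ge2$. To use Proposition \ref{prop:maps} locally on $T$, we apply the specialization functor.

Give each of our spaces $Z$ a \emph{position map} $\pi_Z\colon Z\to\C^n$: the inclusion for $Y$ and $T$, the map $\varphi$ for $X$, and the map $\Phi$ for $S$. For $Z\times[0,1]$, compose $\pi_Z$ with the projection. Let $\hat Z=(Z\times(0,1))\sqcup\C^n$, where the first part is open and a point $v\in\C^n$ has the basic neighbourhoods
$$
B(v,\varepsilon)\ \cup\ \{(x,t):t<\varepsilon,\ |\pi_Z(x)/t-v|<\varepsilon\}.
$$
Let $j$ and $i$ be the inclusions of the two parts. For a complex $\cF$ on $Z$, put $\nu\cF=i^{-1}Rj_*\,{\rm pr}_Z^{-1}\cF$. This is the specialization at the origin of $R\pi_{Z*}\cF$ \cite[Section 4.2]{KS}. It has the following properties.

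\begin{itemize}
\item Its stalks are $H^*(\nu\cF)_v=\varinjlim_\varepsilon H^*(W_\varepsilon;\cF)$, where $W_\varepsilon$ is the set of $x\in Z$ with $|\pi_Z(x)-tv|<\varepsilon t$ for some $t\in(0,\varepsilon)$. In particular $(\nu\cF)_0=\cF_0$.
\item $\nu\cF=\cF$ for conic complexes on $T$, such as $k_T$ and $\D_T$.
\item The topology of $\hat Z$, and hence the functor $\nu$, is unchanged if $\pi_Z$ is replaced by a map $\pi'\sim\pi_Z$.
\end{itemize}

By the last property, a map $A\colon Z\to Z'$ with $\pi_{Z'}\circ A\sim\pi_Z$ satisfies $\nu\circ RA_*=\nu$. It has a proper representative, so it induces
$$
A^*\colon\nu k_{Z'}\to\nu k_Z,\qquad A_*\colon\nu\D_Z\to\nu\D_{Z'} .
$$
The projection $Z\times[0,1]\to Z$ induces isomorphisms, so these morphisms are invariant under homotopies as in (ii) and (iii). With $\gamma=c\circ\psi\colon Y\to S$, we obtain
\begin{equation}\label{eq:relations}
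\Psi^*\Phi^*=\id_{k_T},\qquad\Phi_*\Psi_*=\id_{\D_T},\qquad\gamma^*=\rho^*\Psi^*,\qquad\gamma_*=\Psi_*\rho_* .
\end{equation}

\begin{lemma}\label{lem:stalks}
Let $v\in T$.
\begin{enumerate}
\item[(1)] The map $\rho^*\colon H^j(k_T)_v\to H^j(\nu k_Y)_v$ is onto for $j<r-1$. If $h=0$, it is onto for all $j$.
\item[(2)] If $r$ is even, then $\rho_*\circ\nu\theta_Y\colon H^{r-1}(\nu k_Y)_v\to H^{r-1}(\D_T)_v$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $\Phi\circ\gamma$ as the position map of $Y$. The stalks of $\nu k_S$ and $\nu k_Y$ at $v$ are then the limits of $H^*(W)$ and $H^*(\gamma^{-1}W)$ over the same open sets $W\subset S$. The fibres of $\gamma$ are points or $(r-1)$-spheres. By the Leray spectral sequence, $\gamma^*\colon H^j(W)\to H^j(\gamma^{-1}W)$ is onto for $j<r-1$. For $j=r-1$, its image consists of the classes that vanish on every fibre. If $h=0$, then $\gamma$ is a homeomorphism. Since $\gamma^*=\rho^*\Psi^*$, this proves (1).

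Let $\omega$ be in the kernel of the map in (2). Since $\gamma_*=\Psi_*\rho_*$, it is represented by a class $\omega\in H^{r-1}(\gamma^{-1}W)$ with $\gamma_*(\omega\cap[Y])=0$ in $H^{BM}_*(W)$. Over $W\setminus K$, the map $\gamma$ is a homeomorphism and $Y$ is smooth. By Poincar\'e duality, $\omega$ vanishes on $\gamma^{-1}(W\setminus K)$.

Each spherical fibre of $c\colon X\to S$ over $W$ can be pushed off $c^{-1}(K)$ inside $X\cap c^{-1}(W)$. Indeed, as $r$ is even, we may take $b$ to be a small multiple of $Ja$, where $J$ is an orthogonal complex structure on $\R^r$, and rescale $a$ accordingly. So $\omega$ vanishes on every fibre of $\gamma$. It therefore lies in the image of $\gamma^*$, and hence in the image of $H^{r-1}(k_T)_v=0$.
\end{proof}

\begin{lemma}\label{lem:transversal}
The critical locus of $G$ has dimension at most $s$. In particular, $G$ is reduced. If $r$ is even and $s>0$, the Hessian of $G$ has rank $r$ at a general point of each $s$-dimensional component of this locus.
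\end{lemma}

\begin{proof}
Take $k=\Q$. Let $\Sigma'$ be a positive-dimensional component of the critical locus, of codimension $l\le r$ in $\C^n$. Let $v\in\Sigma'$ be a general point, and let $P$ be a general affine $l$-plane through $v$. Then $G|_P$ has an isolated critical point at $v$, with Milnor number $\mu\ge1$.

Put $g_t(y)=t^{-m}g(ty)$, so that $g_0=G$ and $V(g_t)=t^{-1}Y$ for $t\neq 0$. By definition, $H^*(\nu k_Y)_v$ is the cohomology of the Milnor fibre at $(v,0)$ of the function $t$ on $\{g_t(y)=0\}$. At a general point of $\Sigma'$, it can be computed in a normal slice. Thus
$$
H^*(\nu k_Y)_v=H^*(E),\qquad E=V(g_t)\cap P\cap B(v,\varepsilon),\quad0<t\ll\varepsilon\ll1 .
$$
By generic smoothness, the singular points of $E$ are transverse intersections of $P$ with $t^{-1}\Sing Y$ at general points of that set. By Lemma \ref{lem:smooth}, $\dim\Sing Y=\dim\Sing X$, and this is less than $n-l$ unless $l=r$ and $h=0$. Outside that case, $E$ is smooth, so it is the Milnor fibre of $G|_P$ at $v$ and $\tilde H^{l-1}(E)=\Q^\mu$. For $l<r$, this contradicts Lemma \ref{lem:stalks}(1). The first assertion follows.

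Now let $l=r$ be even. We must prove that $\mu=1$. By Lemma \ref{lem:dynkin}, it suffices to show that the intersection form of $G|_P$ at $v$ vanishes.

\emph{Case $h\ne0$.} Let $U$ be a small ball around $v$, so that $H^{r-1}(U;\nu k_Y)=\Q^\mu$. Suppose that a class $\omega$ in this space vanishes on $U\setminus\Sigma'$. Then its image in $H^{r-1}(U;\D_T)=H^{BM}_{2s+r-1}(T\cap U)$ comes from $H^{BM}_{2s+r-1}(\Sigma'\cap U)=0$. By Lemma \ref{lem:stalks}(2), $\omega=0$. On $U\setminus\Sigma'$ the function $G$ is a submersion, so $\nu k_Y=k_T$ there. Hence
$$
\mu\le b_{r-1}\big((T\setminus\Sigma')\cap U\big).
$$
The space on the right is homotopy equivalent to the link of $T\cap P$ at $v$. Its Betti number $b_{r-1}$ is the rank of the radical of the intersection form. So the form vanishes.

\emph{Case $h=0$.} Here $\Sing Y=\varphi(K)$ has pure dimension $s$. At a general point $y_1$ it is smooth and $Y$ is equimultiple along it. So the initial form $G_1$ of $g$ at $y_1$ is a polynomial in $r$ linear variables. The germ $(X,\psi(y_1))$ is again $S_r$, and we may apply what has been proved so far at $\psi(y_1)$ and $y_1$. By the first assertion, $G_1$ has an isolated critical point in $\C^r$. By Lemmas \ref{lem:smooth} and \ref{lem:prill}, $\Hl_*(V(G_1))\cong\Hl_*(S_r)$. By \eqref{eq:betti}, $G_1$ is a quadratic form of rank $r$.

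The singular points of $E$ are therefore nodes. So $E$ is obtained from the Milnor fibre of $G|_P$ by collapsing disjoint vanishing spheres. By Lemma \ref{lem:stalks}(1), $H^{r-1}(E)=0$, so these spheres span the Milnor lattice over $\Q$. They are disjoint and odd-dimensional, so the intersection form vanishes.
\end{proof}

\begin{lemma}\label{lem:sigma}
If $r$ is even, then $\Hl_*(T)\cong\Hl_*(S_r)$, and for every field $k$ there is a morphism $\sigma\colon\cQ_T\to\cQ_T[-1]$ which is non-zero on $H^{-s}(\cQ_T)_0$.
\end{lemma}

\begin{proof}
Since $G$ is reduced and $m\ge2$, the cone $T$ is not a hyperplane. So the first assertion follows from Lemmas \ref{lem:smooth} and \ref{lem:prill}.

Near a smooth point of $T$, the set $t^{-1}Y$ is a single graph over $T$ for small $t$. Hence $\rho_*[Y]=[T]$, and $\Psi_*[T]=\gamma_*[Y]$ by Proposition \ref{prop:maps}(iii). As $\gamma$ is a homeomorphism over $S\setminus K$, this class is the sum of the fundamental classes of the components of $S$, with signs. Let $\theta'\colon k_S\to\D_S$ be the morphism it defines. Both $\theta'$ and its cone are pulled back from the quadric cone in $\C^r$, where the cone is supported at the vertex. So, by \eqref{eq:quadric},
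$$
{\rm cone}(\theta')[d]\cong k_K[s]\oplus k_K[s+1].
$$

On the other hand, $\theta'$ is the composite $k_S\to R\Psi_*k_T\to R\Psi_*\D_T\to\D_S$, because both morphisms correspond to the class $\Psi_*[T]$. Thus $\nu\theta'=\Psi_*\circ\theta_T\circ\Psi^*$. By \eqref{eq:relations}, $\Psi^*$ is a split epimorphism and $\Psi_*$ is a split monomorphism. Hence $\nu\theta'$ is the direct sum of $\theta_T$ and a zero morphism. Taking cones, we find that $\cQ_T$ is a direct summand of
$$
\cQ'=\nu k_K[s]\oplus\nu k_K[s+1].
$$
The stalks of $\cQ_T$ and $\cQ'$ at $0$ both have total dimension two. So the inclusion $\cQ_T\to\cQ'$ and the projection $\cQ'\to\cQ_T$ are isomorphisms on these stalks.

Let $\sigma'\colon\cQ'\to\cQ'[-1]$ send the first summand of $\cQ'$ identically onto the second summand of $\cQ'[-1]$, and vanish on the other summand. Then
$$
\sigma\colon\cQ_T\to\cQ'\xrightarrow{\sigma'}\cQ'[-1]\to\cQ_T[-1]
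$$
is non-zero on $H^{-s}(\cQ_T)_0$.
\end{proof}

\section{Answer to the outer metric and H\"older corank problems}

\begin{theorem}\label{thm:main}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, singular at $0$, whose zero sets are $\lambda$-conical, where $1<\lambda\le3/2$. Let $\varphi\colon(V(f),0)\to(V(g),0)$ be a homeomorphism which is either quasisymmetric or $(\alpha,\beta)$-H\"older with $\alpha\beta>1/\lambda$. Then $\crk(f)=\crk(g)$.
\end{theorem}

\begin{proof}
If both multiplicities are at least three, both coranks equal $n$. By symmetry, we may therefore assume that $\ini(f)$ is a quadratic form of rank $r\ge1$. We use the notation of Section \ref{sec:comparison}.

If $r=1$, then $G$ is the square of a linear form by Lemma \ref{lem:smooth}, and we are done.

Let $r\ge2$. By Lemma \ref{lem:transversal}, $G$ is reduced, so $\deg T=m\ge2$. By Lemmas \ref{lem:smooth} and \ref{lem:prill}, $\Hl_*(T)\cong\Hl_*(S_r)$. If $r$ is odd, Lemma \ref{lem:prill} also gives $m=2$. If $r$ is even, Lemmas \ref{lem:transversal} and \ref{lem:sigma} verify the hypotheses of Proposition \ref{prop:criterion}, and again $m=2$. Thus $G$ is a quadratic form. Its rank is $r$, since the local homology of a quadric cone determines the rank.
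\end{proof}

\begin{corollary}\label{cor:main}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, singular at $0$, of multiplicities at most $m$. Suppose that there is a homeomorphism $(V(f),0)\to(V(g),0)$ of one of the following kinds:
\begin{enumerate}
\item bi-Lipschitz or, more generally, quasisymmetric;
\item the restriction of a quasiconformal homeomorphism germ of $(\C^n,0)$;
\item $(\alpha,\beta)$-H\"older with $\alpha\beta>m/(m+1)$.
\end{enumerate}
Then $\crk(f)=\crk(g)$. In particular, $m(V(f),0)=2$ if and only if $m(V(g),0)=2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:conical}, Theorem \ref{thm:main} applies with $\lambda=1+1/m$. Case (2) reduces to case (1), because quasiconformal maps are locally quasisymmetric \cite[Chapter 11]{Heinonen}.
\end{proof}

\section{Sharpness of the H\"older exponents}

The example below is built from the radial parametrization of a cusp, which also appears in \cite{BR}.

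\begin{proposition}\label{prop:sharp}
Let $n\ge2$, and let $\lambda=b/a\in(1,3/2]$ with $a,b$ coprime positive integers. Put
$$
f=z_1z_2,\qquad g=z_1(z_2^a-z_1^b).
$$
Then $V(f),V(g)\subset\C^n$ are $\lambda$-conical, $\crk(f)=n-2$ and $\crk(g)=n$. For all $\alpha,\beta\in(0,1]$ with $\alpha\beta=1/\lambda$, there is an $(\alpha,\beta)$-H\"older homeomorphism $(V(f),0)\to(V(g),0)$.
\end{proposition}

\begin{proof}
The first assertions are immediate, since $a\ge2$ and $|z_2|=|z_1|^\lambda$ on the cusp. Taking the product with the identity of $\C^{n-2}$, we may assume $n=2$. Let $\varphi$ be the identity on the line $z_1=0$. On the line $z_2=0$, put
$$
\varphi(te^{i\vartheta},0)=\big(t^\alpha e^{ia\vartheta},\ t^{\alpha\lambda}e^{ib\vartheta}\big),\qquad t\ge0 .
$$
This is a homeomorphism of that line onto the cusp $z_2^a=z_1^b$.

Let $x=(te^{i\vartheta},0)$ and $x'=(t'e^{i\vartheta'},0)$ with $t'\le t\le1$, and put $\Delta=|e^{i\vartheta}-e^{i\vartheta'}|$. Then $|x-x'|$ is comparable to $(t-t')+t\Delta$. The map $e^{i\vartheta}\mapsto(e^{ia\vartheta},e^{ib\vartheta})$ is a smooth embedding of the circle. Hence, for some constant $C$,
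$$
C^{-1}\big(t^\alpha-t'^\alpha+t^{\alpha\lambda}\Delta\big)\le|\varphi(x)-\varphi(x')|\le C\big(t^\alpha-t'^\alpha+t^\alpha\Delta\big).
$$
Since $\alpha\le1\le\alpha\lambda=1/\beta$, this gives, after enlarging $C$,
$$
C^{-1}|x-x'|^{1/\beta}\le|\varphi(x)-\varphi(x')|\le C|x-x'|^\alpha .
$$
In both curves the two branches have distinct tangents. So the distance between points on different branches is comparable to the sum of their norms, and the same inequalities hold for such pairs.
\end{proof}

\begin{remark}
{\rm Two questions remain open. First, for $m\ge3$ the choice $(a,b)=(m-1,m)$ shows that Corollary \ref{cor:main}(3) fails for $\alpha\beta=(m-1)/m$. So the best bound expressed through the multiplicity alone lies between $(m-1)/m$ and $m/(m+1)$, and we do not determine it exactly. Second, the homeomorphisms above do not extend to homeomorphisms of $\C^n$. We do not know whether, for ambient homeomorphisms, $1/\lambda$ can be replaced by an absolute constant smaller than $1$.}
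\end{remark}

\end{document}
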